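\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\cO{{\mathcal O}}
\newcommand\ant{{\rm ant}}
\newcommand\Spec{{\rm Spec}}

\title{A short proof of Brion's criterion for epimorphic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Brion, a subgroup $H$ of an algebraic group $G$ is epimorphic
if and only if it contains the kernel of the affinization of $G$ and all regular
functions on $G/H$ are constant. We give a short proof, valid for all group
schemes of finite type over a field. It needs no reduction to smooth groups
and does not distinguish between characteristics.
\end{abstract}

\section{Introduction and statement of the results}
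\label{sec:intr}

Fix a field $k$, and call \emph{algebraic group} any $k$-group scheme of
finite type; it need not be affine, smooth or connected. A subgroup $H$ of an
algebraic group $G$ is \emph{epimorphic} if any two homomorphisms from $G$ to
an algebraic group $G'$ that agree on $H$ are equal.

For linear algebraic groups over an algebraically closed field, Bien and Borel
characterized these subgroups by the condition $\cO(G/H) = k$
(see \cite[Thm.~1]{BB}). The general case was settled by Brion in \cite{Epi}.
Later work deals with epimorphic subgroups of small dimension in simple groups
\cite{ST, TT}, and with Hopf algebra analogues \cite{Ch}. We know of no proof
of the general criterion besides the original one, which this note simplifies.

Two classical structure theorems serve as background, here as in \cite{Epi}.

\begin{enumerate}

\item[(A)] \emph{The affinization theorem}
(\cite[III.3.8]{DG}, \cite[Thm.~1]{Str}).
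Among the normal subgroups of $G$ with affine quotient, there is a smallest one,
$G_{\ant}$. It lies in the center of the neutral component $G^0$, and its
formation commutes with field extensions. The group $G/G_{\ant}$ is called the
\emph{affinization} of $G$.

\item[(B)] \emph{Chevalley's structure theorem}
(in the form of \cite[Thm.~2]{Str}).
There is a connected affine normal subgroup $N$ of $G$ such that $G/N$ is proper.

\end{enumerate}

Here is the criterion, \cite[Thm.~2]{Epi}.

\begin{theorem}[Brion]\label{thm:main}
Let $G$ be an algebraic group and $H \subset G$ a subgroup. Then the following
are equivalent:

\begin{enumerate}

\item[{\rm (i)}] The subgroup $H$ is epimorphic.

\item[{\rm (ii)}] We have $G_{\ant} \subset H$ and $\cO(G/H) = k$.

\end{enumerate}

\end{theorem}

The proof is given in Section \ref{sec:main}, and rests on two elementary
lemmas proved in Section \ref{sec:aux}.

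The main difficulty is to show that an epimorphic subgroup contains $G_{\ant}$.
In \cite{Epi}, this is first done for proper groups: one divides by Frobenius
kernels to make $G$ and $H$ smooth, so that $G^0$ is an abelian variety, and then
constructs two homomorphisms to an auxiliary semi-direct product
\cite[Lem.~10]{Epi}. Both this reduction and the return to arbitrary groups
require a study of $G_{\ant}$ under quotients and semi-direct products
\cite[Lem.~9]{Epi}.

We replace these steps with one observation: a proper subgroup which generates
$G$ together with a commutative normal subgroup is never epimorphic
(Lemma \ref{lem:epi} (ii)). For abstract groups, this is a case of a result of
P.~M.~Neumann (\cite{Ne}; see also \cite[Thm.~2.1]{Ma}). The proof is formal,
and hence works for group schemes. We apply it directly in $G$, to the subgroup
$N \cdot H$ and the commutative normal subgroup $G_{\ant}$. Using $G_{\ant}$
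rather than the neutral component is what makes smoothness irrelevant.

Two devices are taken from \cite{Epi}. One is the semi-direct product in
Lemma \ref{lem:epi} (i); it comes from the proof of \cite[Thm.~1]{Epi}, itself
adapted from \cite{BB}. The other is the remark of \cite[\S 4]{Epi} that the
ratio of two homomorphisms is multiplicative on $G^0$ when its values lie in
$G'_{\ant}$. We use it to show that this ratio maps $G/H$ to an affine scheme.
Thus the affine case of the theorem, obtained in \cite[Thm.~1]{Epi} through
two criteria on representations, need not be established beforehand.

For completeness, we recover in Section \ref{sec:cor} the other forms of the
criterion given in \cite{Epi}.

\begin{corollary}[Brion]\label{cor:main}
Let $G$ be an algebraic group and $H \subset G$ a subgroup. Then $H$ is
epimorphic if and only if it is the preimage of an epimorphic subgroup of
$G/G_{\ant}$. This property is unaffected by extending the field $k$.
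If $G$ is affine, it may be tested on homomorphisms to affine algebraic groups.
\end{corollary}

\noindent
{\bf Notation and conventions}.
Schemes and morphisms are over $k$. Subgroups are closed subgroup schemes;
intersections, kernels and images are scheme-theoretic. Formulas involving
elements refer to points with values in an arbitrary scheme. A morphism is
\emph{constant} if it factors through $\Spec \, k$.

We use the basic properties of quotients, including the isomorphism theorems
(see \cite[VIA.3, VIA.5]{SGA3} or \cite[\S 2]{Str}). In particular, $G/H$ is a
separated scheme of finite type, and the morphisms from $G/H$ to a scheme are
the morphisms from $G$ that are invariant under right translation by $H$.
For a normal subgroup $M$ of $G$, the subgroup generated by $M$ and $H$ is
written $M \cdot H$. Multiplication $M \rtimes H \to M \cdot H$ is a faithfully
flat homomorphism, and $H/(M \cap H) \cong (M \cdot H)/M$. Finally, the quotient
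of an affine algebraic group by a normal subgroup is affine
\cite[VIB.11.17]{SGA3}.

\section{Two auxiliary results}
\label{sec:aux}

Let $H$ be a subgroup of an algebraic group $G$.

\begin{lemma}\label{lem:const}
Suppose that $\cO(G/H) = k$.

\begin{enumerate}

\item[{\rm (i)}] Every morphism from $G/H$ to an affine scheme is constant.

\item[{\rm (ii)}] If $M$ is a normal subgroup of $G$ and $G/M$ is finite,
then $G = M \cdot H$.

\end{enumerate}

\end{lemma}

\begin{proof}
(i) Such a morphism factors through $\Spec \, \cO(G/H)$.

(ii) The finite scheme $G/M$ surjects onto $G/(M \cdot H)$, so the latter is
finite and hence affine. By (i), the quotient map $G \to G/(M \cdot H)$ is
constant. Its fiber $M \cdot H$ at the base point is therefore all of $G$.
\end{proof}

\begin{lemma}\label{lem:epi}
Suppose that $H$ is epimorphic.

\begin{enumerate}

\item[{\rm (i)}] We have $\cO(G/H) = k$.

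\item[{\rm (ii)}] If $G = A \cdot H$ for a commutative normal subgroup $A$
of $G$, then $G = H$.

\end{enumerate}

\end{lemma}

\begin{proof}
(i) Let $G$ act on $\cO(G)$ by $(g \cdot f)(x) = f(xg)$, and let
$f \in \cO(G/H) = \cO(G)^H$. The module $\cO(G)$ is a union of
finite-dimensional submodules \cite[Prop.~2.3.4]{Str}; let $V$ be one that
contains $f$, regarded as a vector group. The homomorphism
$G \to V \rtimes G$, $g \mapsto (0,g)$ agrees on $H$ with its conjugate by
$(f,e)$, which is $g \mapsto (f - g \cdot f, g)$. So they are equal.
This means that $G$ fixes $f$, and hence $f \in k$.

(ii) The subgroup $B := A \cap H$ is normalized by $A$ and by $H$, so it is
normal in $G$. Compare the quotient map $G \to G/B$ with the composition
\[ G \longrightarrow G/A \cong H/B \longrightarrow G/B. \]
These homomorphisms agree on $H$, so they are equal. Their kernels are $B$
and $A$ respectively. Thus $A = B \subset H$, and $G = H$.
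\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

(i) $\Rightarrow$ (ii): Lemma \ref{lem:epi} (i) gives $\cO(G/H) = k$.
Put $A := G_{\ant}$ and choose $N$ as in (B). The group $G/(A \cdot N)$ is a
quotient of both $G/A$ and $G/N$. It is thus affine and proper, hence finite.
Lemma \ref{lem:const} (ii) now yields
\[ G = (A \cdot N) \cdot H = A \cdot (N \cdot H). \]
Here $A$ is commutative by (A), and $N \cdot H$ is epimorphic because it
contains $H$. So $G = N \cdot H$ by Lemma \ref{lem:epi} (ii).

The subgroup $B := A \cap H$ is normalized by $H$, and is centralized by $N$
since $N \subset G^0$. Hence $B$ is normal in $G$. The images $N'$ of $N$ and
$H'$ of $H$ in $G/B$ are affine: the first is a quotient of $N$, and the second
is isomorphic to a subgroup of $G/A$. Therefore $G/B$, being a quotient of
$N' \rtimes H'$, is affine too. The minimality of $A$ gives
$A \subset B \subset H$.

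\medskip

\noindent
(ii) $\Rightarrow$ (i): Let $f_1, f_2 : G \to G'$ be homomorphisms that agree
on $H$, and consider the morphism of schemes
\[ d : G \longrightarrow G', \quad x \longmapsto f_1(x) \, f_2(x)^{-1}. \]
We have $d(e) = e$, and $d(xh) = d(x)$ for $x \in G$, $h \in H$. By
Lemma \ref{lem:const} (i), it is enough to show that $d$ takes its values in an
affine subgroup of $G'$.

By the same lemma, the composition of $d$ with $G' \to G'/G'_{\ant}$ is
constant. So $d$ takes its values in $G'_{\ant}$, which centralizes $G'^0$ and
hence $f_2(G^0)$. For $x, y \in G^0$, we obtain
\[ d(xy) = f_1(x) \, d(y) \, f_2(x)^{-1} = d(x) \, d(y). \]
Thus $d$ restricts to a homomorphism on $G^0$, which is trivial on $G_{\ant}$
as $G_{\ant} \subset H$. Its image $I$ is a quotient of the affine group
$G^0/G_{\ant}$, and so is affine. By Lemma \ref{lem:const} (ii), multiplication
$G^0 \times H \to G$ is faithfully flat. Since $d(xh) = d(x) \in I$ for
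$x \in G^0$ and $h \in H$, the whole of $d$ factors through $I$. \qed

\section{Proof of Corollary \ref{cor:main}}
\label{sec:cor}

Put $\bar{G} := G/G_{\ant}$. The subgroups $H \supset G_{\ant}$ are the
preimages of the subgroups $\bar{H} \subset \bar{G}$, and for these we have
$G/H \cong \bar{G}/\bar{H}$. As $\bar{G}_{\ant}$ is trivial, the first assertion
follows by applying Theorem \ref{thm:main} to $G$ and to $\bar{G}$.

For a field extension $k'$ of $k$, we have
$\cO(G_{k'}/H_{k'}) = \cO(G/H) \otimes_k k'$ and
$(G_{k'})_{\ant} = (G_{\ant})_{k'}$. So condition (ii) of Theorem
\ref{thm:main} holds over $k$ exactly when it holds over $k'$.

Finally, let $G$ be affine, and suppose that homomorphisms from $G$ to affine
algebraic groups are determined by their restrictions to $H$. The groups
$V \rtimes G$ in the proof of Lemma \ref{lem:epi} (i) are affine, so that proof
still gives $\cO(G/H) = k$. Since $G_{\ant}$ is trivial, $H$ is epimorphic by
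Theorem \ref{thm:main}. \qed

\end{document}
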